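\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\zz}{\mathfrak{z}}

\title{Hochschild calculi and Koszul duality beyond the connected case}
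\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study when the Tamarkin-Tsygan calculus of a dg algebra $A$ is dual to that of its Koszul dual $E$.
Without any hypothesis on $A$, we construct a pairing between the two calculi at the level of chains, that is, of algebras over the Kontsevich-Soibelman operad.
We prove that it is a duality if $A$ is derived complete, has locally finite cohomology, and the diagonal bimodules of $A$ and $E$ satisfy a transversality condition on degrees.
This contains the Adams connected case.
The criterion is also necessary for locally finite connective algebras and, under a finiteness assumption, for proper Calabi-Yau algebras.
Finally, we show that completeness and finiteness alone do not suffice, by means of an augmented dg algebra with four-dimensional cohomology.
\end{abstract}

\section{Introduction}

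This article is concerned with two questions: for which dg algebras Koszul duality dualizes the Hochschild calculus, and how much structure it preserves when it does.
Let $A$ be an augmented dg algebra over a field $k$, and let $E(A)$ be the graded dual of its bar construction.
E. Herscovich proved in \cite{He}, Thms. 4.3 and 4.4 and Rem. 4.5, that if $A$ is Adams connected there are isomorphisms
$HH^{\bullet}(E(A)) \simeq HH^{\bullet}(A)$ and $HH_{\bullet}(E(A)) \simeq HH_{\bullet}(A)^{\#}$ making the two Tamarkin-Tsygan calculi dual.
We shall strengthen this theorem in both directions, and then show that its most natural hypothesis-free form is false.

The cohomological half of the theorem is well understood.
After the work of Y. F\'elix, L. Menichi and J.-C. Thomas \cite{FMT} and of B. Keller \cite{Ke03,Ke19}, it is known at the level of $B_{\infty}$-algebras; see also \cite{BG,Go}.
The homological half goes back to \cite{FT,JM}.
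It was established, together with its compatibility with the Connes operator, for Koszul algebras in \cite{CYZ}, and by Y. Han, X. Liu and K. Wang \cite{HLW} for complete, degreewise finite dimensional dg algebras over $k^{r}$ that are either connective or simply connected.
P. Tamaroff \cite{Ta} extended the theorem of \cite{He} to minimal $A_{\infty}$-models.
J. Campbell \cite{Ca} obtained a duality for topological Hochschild homology under a smallness assumption, and D. Ayala and J. Francis \cite{AF} one for factorization homology.
For smooth algebras the underlying linear duality is a familiar variant of the nondegeneracy of the Mukai pairing \cite{Sh}.
As far as we know, the full calculus has only been compared after passing to (co)homology.

Our first result lifts the comparison to chains.
The pair of Hochschild complexes of a dg algebra is a \emph{homotopy calculus}, i.e. an algebra over the operad of M. Kontsevich and Y. Soibelman \cite{KS}.
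We work with an arbitrary dg algebra $A$ and an arbitrary module $S$ with finite dimensional cohomology, and take $E = \RHom_{A}(S,S)$; the augmented case is $S = k$.
With no further assumption we construct a pairing between the homotopy calculi of $A$ and $E$ (Theorem \ref{thm:pairing}).
It is an equivalence between one of them and the dual of the other as soon as two explicit maps of complexes are quasi-isomorphisms.
This appears to be new even for Koszul algebras.

Our second result says when that happens.
We call $A$ \emph{complete} if it is recovered as $\RHom_{E}(S,S)$.
We also introduce a condition of \emph{transversality}, which holds for instance if $A$ and $E$ have semi-free bimodule resolutions on generators $V$ and $W$ such that $V \otimes W^{\#}$ is locally finite.
We prove that the homotopy calculi are dual if $A$ is complete, has locally finite cohomology and is transversal to $E$ (Theorem \ref{thm:duality}).
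No connectivity, Adams grading or augmentation is required.
The algebras of \cite{He} and \cite{HLW} are particular cases (Corollary \ref{cor:cases}).
For two classes of algebras the criterion is exact.
An augmented connective dg algebra with locally finite cohomology has calculus dual to that of $E(A)$ if and only if $H^{0}(A)$ is local.
If $A$ is a proper Calabi-Yau algebra, and $H^{\bullet}(E)$ is for instance locally finite and bounded on one side, duality holds if and only if $A$ is complete and $E$ is smooth (Theorem \ref{thm:proper}).

One would like to drop transversality, and assert the duality for every Koszul dual pair with locally finite cohomology.
Our third result disproves this.
We construct an augmented dg algebra $A$ with $\dim H^{\bullet}(A) = 4$ and $E(E(A)) \simeq A$, such that the cohomology of $E(A)$ and both Hochschild homologies are locally finite, but $HH_{\bullet}(E(A))$ and $HH_{\bullet}(A)^{\#}$ are not even isomorphic as graded vector spaces (Theorem \ref{thm:counter}).
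For general $S$, no criterion depending only on the cohomology algebras of a complete $A$ and of $E$ can exist (Remark \ref{rem:cubic}).
We do not claim that transversality is necessary outside the two classes above.

Section \ref{sec:prel} fixes the notation and collects some estimates on degrees.
In Section \ref{sec:pair} we construct the pairing, using J. Lurie's theory of centralizers \cite{Lu} and I. Iwanari's description of homotopy calculi \cite{Iw}.
Section \ref{sec:dual} contains the duality theorem and its applications, and Section \ref{sec:lim} the converse for proper algebras and the counterexample.
Only Subsection \ref{subsec:hot} uses $\infty$-categories, and the statements about classical calculi do not depend on it.

\section{Preliminaries on dg algebras and their modules}
\label{sec:prel}

\subsection{Gradings and Hochschild complexes}

We fix a field $k$ and a grading group $G = \ZZ \times G'$.
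Differentials have degree $\mathbf{1} = (1,0)$, and Koszul signs depend only on the first component.
All objects, including Hochschild homology, are graded cohomologically.
We write $M[g]^{h} = M^{g+h}$, and $M^{\#}$ for the graded dual.
A graded vector space is \emph{locally finite} if each homogeneous component is finite dimensional.
The \emph{support} of a dg module is $\supp M = \{ g \in G : H^{g}(M) \neq 0 \}$, and $M$ is \emph{proper} if its total cohomology is finite dimensional.
Whenever we call a dg algebra \emph{connective} (support in $(-\infty,0]$) or \emph{coconnective} (support in $[0,\infty)$), it is understood that $G = \ZZ$.

For a dg algebra $\Lambda$, let $\cD(\Lambda)$ be the derived category of left dg modules, and $\thick(M)$ the thick subcategory generated by $M$ and its shifts by elements of $G$.
The objects of $\thick(\Lambda)$ are called \emph{perfect}.
A bimodule is regarded as either a left or a right module over $\Lambda^{e} = \Lambda \otimes \Lambda^{\op}$, and $\Lambda$ is \emph{smooth} if it is perfect as a bimodule.
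We set
\[ C_{\bullet}(\Lambda,M) = \Lambda \Lot_{\Lambda^{e}} M, \qquad C^{\bullet}(\Lambda,M) = \RHom_{\Lambda^{e}}(\Lambda,M), \]
and omit $M$ if $M = \Lambda$.
By adjunction, $C_{\bullet}(\Lambda,M)^{\#} \simeq \RHom_{\Lambda^{e}}(M,\Lambda^{\#})$.

\subsection{Amplitude}

Let $\Sigma \subseteq G$.
We say that $P \in \cD(\Lambda)$ has \emph{amplitude in $\Sigma$} if
\[ \supp \RHom_{\Lambda}(P,Y) \subseteq \supp Y - \Sigma \qquad \text{for all } Y \in \cD(\Lambda). \]
Since $(Y \Lot_{\Lambda} P)^{\#} \simeq \RHom_{\Lambda}(P,Y^{\#})$, it then follows that $\supp (Y \Lot_{\Lambda} P) \subseteq \supp Y + \Sigma$ for every right module $Y$.
The next lemma is standard; its last item is implicit in the weight structures of \cite{KN}.

\begin{lemma}
\label{lem:amp}
\begin{itemize}
\item[(i)] The class of modules with amplitude in $\Sigma$ is closed under direct sums, direct summands and extensions.
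It contains the homotopy colimit of any sequence $0 = P_{0} \to P_{1} \to \cdots$ whose cones belong to it.
In particular, it contains every semi-free module with generators of degrees in $\Sigma$.
\item[(ii)] If $\Lambda$ is connective and $\supp M \subseteq (-\infty,n]$, then $M$ has a semi-free resolution with generators of degree at most $n$.
If $H^{\bullet}(\Lambda)$ and $H^{\bullet}(M)$ are locally finite, finitely many generators in each degree suffice.
\item[(iii)] If $\Lambda$ is coconnective, $H^{0}(\Lambda)$ is semisimple and $\supp M \subseteq [n,\infty)$, then $M$ has amplitude in $[n,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i) only the colimit needs an argument.
Let $g \notin \supp Y - \Sigma$.
Then $H^{g}\RHom_{\Lambda}(P_{i},Y)$ vanishes for all $i$, and the transition maps between the groups $H^{g-\mathbf{1}}\RHom_{\Lambda}(P_{i},Y)$ are surjective.
Both outer terms of the Milnor sequence therefore vanish.

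For (ii), map a free module generated in degree $n$ onto $H^{n}(M)$.
The cone has support in $(-\infty,n-1]$, and it has locally finite cohomology in the finite case.
Now repeat.

For (iii), the $H^{0}(\Lambda)$-module $H^{n}(M)$ is projective.
Hence there is a morphism $Q \to M$, where $Q$ is a sum of summands of modules $\Lambda[-j]$ with $j \geq n$, which is surjective on cohomology and bijective on $H^{n}$.
Its cone $M_{1}$ is again supported in $[n,\infty)$, and $M \to M_{1}$ is zero on cohomology.
Iterating gives a sequence $M \to M_{1} \to M_{2} \to \cdots$ with acyclic homotopy colimit.
So $M$ is the homotopy colimit of the fibres of $M \to M_{i}$, and (i) applies.
\end{proof}

\subsection{Koszul duals and completeness}

From now on $A$ is a dg algebra, and $S$ is a semi-free left dg $A$-module which is proper and not acyclic.
We put
\[ E = \End_{A}(S), \qquad X = \End_{k}(S), \qquad \hat{A} = \RHom_{E}(S,S). \]
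The actions of $A$ and $E$ on $S$ commute, so they define a morphism of dg algebras $\alpha : A \otimes E \to X$.
In particular $X$ is a proper $(A \otimes E)$-bimodule.
The morphism $\alpha$ induces a quasi-isomorphism of $E$-bimodules and a morphism of $A$-bimodules
\begin{equation}
\label{eq:c}
E \xrightarrow{\ \sim\ } C^{\bullet}(A,X), \qquad\qquad c : A \longrightarrow C^{\bullet}(E,X) \simeq \hat{A}.
\end{equation}
We say that $A$ is \emph{complete} if $c$ is a quasi-isomorphism; this is the dc-completeness of \cite{DGI}.
If $A$ is augmented and $S$ is the bar resolution of $k$, then $E \simeq E(A)$ and $\hat{A} \simeq E(E(A))$.
We refer to this as the case $S = k$.

Write $(-)^{\vee}$ for both functors $\RHom_{A}(-,S)$ and $\RHom_{E}(-,S)$.
The evaluation $M \to M^{\vee\vee}$ is invertible for $M = S$, hence on $\thick(S)$, and it is $c$ for $M = A$.
So, if $A' \to A$ is a morphism of left modules whose cone lies in $\thick(S)$, then
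\begin{equation}
\label{eq:cone}
\operatorname{cone}(c) \simeq \operatorname{cone}(A' \to A'^{\vee\vee}).
\end{equation}
In particular, $A$ is complete if $A \in \thick(S)$.

\section{The pairing between the calculi of $A$ and $E$}
\label{sec:pair}

\subsection{The comparison morphisms}

Hochschild cochains of $A \otimes E$ may be computed one factor at a time.
By \eqref{eq:c} we thus obtain a morphism
\begin{equation}
\label{eq:rho}
\rho : C^{\bullet}(A) \xrightarrow{\ c\ } C^{\bullet}(A,\hat{A}) \simeq C^{\bullet}(A \otimes E,X) \simeq C^{\bullet}(E),
\end{equation}
which is a quasi-isomorphism if $A$ is complete.
If we regard $x \in HH^{\bullet}(A)$ as a graded endomorphism of $A$ in $\cD(A^{e})$, then $\rho(x)$ is characterized by the identity
\begin{equation}
\label{eq:char}
\alpha \circ (x \otimes 1) = \alpha \circ (1 \otimes \rho(x)) \qquad \text{in } \cD((A \otimes E)^{e}).
\end{equation}

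Since $S$ is proper, $S \otimes S^{\#} \to X$ is a quasi-isomorphism of $X$-bimodules.
Evaluation gives the trace $\tr : C_{\bullet}(X) \simeq S^{\#} \Lot_{X} S \to k$, which is a quasi-isomorphism by Morita invariance.
Given an $A$-bimodule $M$, an $E$-bimodule $N$ and a morphism $v : M \otimes N \to X$ in $\cD((A \otimes E)^{e})$, we obtain a pairing
\begin{equation}
\label{eq:pair}
C_{\bullet}(A,M) \otimes C_{\bullet}(E,N) \simeq C_{\bullet}(A \otimes E,M \otimes N) \xrightarrow{\ v\ } C_{\bullet}(A \otimes E,X) \to C_{\bullet}(X) \xrightarrow{\ \tr\ } k,
\end{equation}
which is natural in $(M,N,v)$.
For $v = \alpha$ we denote it by $\langle -,- \rangle$, and we denote its adjoint by
\[ \pi : C_{\bullet}(E) \longrightarrow C_{\bullet}(A)^{\#}. \]
We say that $A$ and $E$ have \emph{dual calculi} if $\rho$ and $\pi$ are quasi-isomorphisms.
The rest of this section justifies the name.

\subsection{Tamarkin-Tsygan calculi}

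The calculus of a dg algebra $\Lambda$ (see \cite{TT}) consists of the Gerstenhaber algebra $HH^{\bullet}(\Lambda)$, the contractions $i_{x}$ on $HH_{\bullet}(\Lambda)$, and the Connes operator $B$.
Here $i_{x}$ is the map induced by $x$ on the coefficients, and the Lie derivatives are the commutators $[B,i_{x}]$.
The \emph{dual} of a calculus $(H,M)$ is $(H^{\rev},M^{\#})$, where $H^{\rev}$ is $H$ with the opposite bracket, and
\[ (i_{x}f)(m) = (-1)^{\deg x \deg f} f(i_{x}m), \qquad (Bf)(m) = -(-1)^{\deg f} f(Bm). \]
The map $x \mapsto (-1)^{\deg x}x$ is an isomorphism of Gerstenhaber algebras $H^{\rev} \simeq H$, so the reversal is only a sign convention.

By \eqref{eq:char}, $\rho$ is a morphism of graded algebras.
The same identity and the naturality of \eqref{eq:pair} give
\[ \langle i_{x}m,n \rangle = (-1)^{\deg x \deg m} \langle m,i_{\rho(x)}n \rangle. \]
For $v = \alpha$, the first map in \eqref{eq:pair} is the shuffle product, for which $B$ is a derivation on homology (\cite{Lo}, Section 4.3).
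The map $C_{\bullet}(A \otimes E) \to C_{\bullet}(X)$ is induced by a morphism of dg algebras, and $B$ vanishes on $HH_{\bullet}(X) \simeq k$.
Hence
\[ \langle Bm,n \rangle + (-1)^{\deg m} \langle m,Bn \rangle = 0. \]

For the brackets we use Keller's theorem (\cite{Ke03}, Section 4), whose proof is unaffected by the additional grading.
It states that, if $S$ is an $E$-$A^{\op}$-bimodule with $E \simeq \RHom_{A}(S,S)$, then the composite
\[ HH^{\bullet}(A^{\op}) \to \operatorname{Ext}^{\bullet}_{A \otimes E}(S,S) \xleftarrow{\ \sim\ } HH^{\bullet}(E) \]
is induced by a morphism in the homotopy category of $B_{\infty}$-algebras.
This composite is $\rho$, once $HH^{\bullet}(A)$ and $HH^{\bullet}(A^{\op})$ are both identified with $\operatorname{Ext}^{\bullet}_{A^{e}}(A,A)$.
On cochains of arity $n$ the identification is $f \mapsto (-1)^{n} f \circ r$, where $r$ reverses $A[1]^{\otimes n}$ with Koszul signs.
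Composition with $r$ preserves the Gerstenhaber bracket, and the bracket of cochains of arities $n$ and $m$ has arity $n+m-1$.
The identification therefore reverses the bracket.
This establishes the following.

\begin{proposition}
\label{prop:classical}
The map $\rho : HH^{\bullet}(A)^{\rev} \to HH^{\bullet}(E)$ is a morphism of Gerstenhaber algebras, and $\pi : HH_{\bullet}(E) \to HH_{\bullet}(A)^{\#}$ commutes with the contractions (via $\rho$) and with the Connes operators.
If $\rho$ and $\pi$ are bijective, the Tamarkin-Tsygan calculus of $E$ is isomorphic to the dual of that of $A$.
\end{proposition}

\subsection{Homotopy calculi}
\label{subsec:hot}

Let $\cV$ be the symmetric monoidal $\infty$-category of $G$-graded complexes, and let $\cC$ be the $\infty$-category of associative algebras in $\cV$, which is modelled by dg algebras.
Then $\cC$ is compactly generated and symmetric monoidal.
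Its unit $k$ is initial, and its tensor product preserves sifted colimits in each variable.
Associative algebras in $\cC$ are the same as $\mathbb{E}_{2}$-algebras in $\cV$.
For such an algebra $Z$, let $Z^{\rev}$ be its opposite as an algebra in $\cC$.

We need the following facts from \cite{Lu}, Section 5.3.1.
Every morphism $f : \Lambda \to \Lambda'$ of $\cC$ has a \emph{centralizer} $\zz(f) \in \cC$, defined by
\begin{equation}
\label{eq:cent}
\operatorname{Map}_{\cC}(R,\zz(f)) \simeq \operatorname{Map}_{\cC_{\Lambda/}}(R \otimes \Lambda,\Lambda').
\end{equation}
A morphism $R \otimes \Lambda \to \Lambda'$ under $\Lambda$ exhibits $R$ as $\zz(f)$ if and only if the induced map $R \to C^{\bullet}(\Lambda,\Lambda')$ is an equivalence in $\cV$.
The \emph{centre} $Z(\Lambda) = \zz(\mathrm{id}_{\Lambda})$ is an algebra in $\cC$ acting on $\Lambda$.
Every action on $\Lambda$ of an algebra $Z$ in $\cC$ is obtained by restriction along a morphism of algebras $Z \to Z(\Lambda)$.

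The cyclic bar construction is a symmetric monoidal functor $C_{\bullet} : \cC \to \cV^{BS^{1}}$ to complexes with a circle action.
A \emph{homotopy calculus} is a pair $(Z,M)$, where $Z$ is an algebra in $\cC$ and $M$ is a left $C_{\bullet}(Z)$-module in $\cV^{BS^{1}}$.
By \cite{Iw}, Thm. 1.2, such pairs are precisely the algebras over the Kontsevich-Soibelman operad.
Following the method of that article, we apply $C_{\bullet}$ to the action of the centre on $\Lambda$, and obtain the homotopy calculus $\operatorname{Calc}(\Lambda) = (Z(\Lambda),C_{\bullet}(\Lambda))$.
The dual of a left module is a right module, so every homotopy calculus has a dual $(Z,M)^{\#} = (Z^{\rev},M^{\#})$.

Put $Z = Z(A)$.
We first make $Z$ act on $E$ from the right.
Let $\mathcal{R}$ be the $\infty$-category of right $Z$-modules in $\cC$.
Its initial object is $Z$, so $N \mapsto N \otimes_{Z} A$ defines a functor $\Psi : \mathcal{R} \to \cC_{A/}$, which preserves sifted colimits.
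The composite of $\Psi$ with the free module functor is $R \mapsto R \otimes A$, and by \eqref{eq:cent} it has the right adjoint $\zz$.
Hence $\Psi$ preserves coproducts of free modules.
Every module is the geometric realization of its bar resolution by free modules.
It follows that $\mathcal{R}$ has coproducts and that $\Psi$ preserves them, so $\Psi$ preserves all colimits.
Moreover $\mathcal{R}$ is presentable, because it is generated under colimits by the free modules on compact objects of $\cC$, and these are compact.
Thus $\Psi$ has a right adjoint.
By composition of adjoints, its value at $f$ has underlying algebra $\zz(f)$.

By \eqref{eq:c}, $\alpha$ exhibits $E$ as the centralizer of $A \to X$.
So $E$ acquires a right $Z$-module structure in $\cC$, and the counit of the adjunction gives a factorization of $\alpha$ as
\begin{equation}
\label{eq:bal}
E \otimes A \longrightarrow E \otimes_{Z} A \longrightarrow X.
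\end{equation}
The action on $E$ is classified by a morphism of $\mathbb{E}_{2}$-algebras $\tilde{\rho} : Z^{\rev} \to Z(E)$.
By \eqref{eq:bal}, the two morphisms $E \otimes Z \otimes A \to X$ obtained by acting on $E$ and on $A$ are homotopic under $E \otimes A$.
They therefore define the same map $Z \to \zz(\alpha) \simeq C^{\bullet}(A \otimes E,X)$.
In view of \eqref{eq:rho}, this says that the map underlying $\tilde{\rho}$ is $\rho$.

The trace $\tr : C_{\bullet}(X) \to k$ lifts uniquely to $\cV^{BS^{1}}$, with the trivial action on $k$.
Indeed, it is an equivalence, the space of automorphisms of $k$ in $\cV$ is discrete, and $BS^{1}$ is simply connected.
Applying $C_{\bullet}$ to \eqref{eq:bal}, we obtain a morphism
\[ C_{\bullet}(E) \otimes_{C_{\bullet}(Z)} C_{\bullet}(A) \longrightarrow C_{\bullet}(E \otimes_{Z} A) \longrightarrow C_{\bullet}(X) \xrightarrow{\ \tr\ } k \]
in $\cV^{BS^{1}}$ whose underlying pairing is $\langle -,- \rangle$.
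Its adjoint is a morphism of right $C_{\bullet}(Z)$-modules lifting $\pi$.
We have arrived at our first main result.

\begin{theorem}
\label{thm:pairing}
Let $A$ be any dg algebra, $S$ a proper dg module which is not acyclic, and $E = \RHom_{A}(S,S)$.
Then $\rho$ lifts to a morphism of $\mathbb{E}_{2}$-algebras $Z(A)^{\rev} \to Z(E)$, and $\pi$ lifts to an $S^{1}$-equivariant morphism $C_{\bullet}(E) \to C_{\bullet}(A)^{\#}$ of modules over $C_{\bullet}(Z(A)^{\rev})$.
In particular, if $A$ and $E$ have dual calculi, then
\[ \operatorname{Calc}(E) \simeq \operatorname{Calc}(A)^{\#} \]
as algebras over the Kontsevich-Soibelman operad.
\end{theorem}

\section{Koszul duality for homotopy calculi}
\label{sec:dual}

\subsection{A factorization of the pairing}

The morphism $C_{\bullet}(A \otimes E,X) \to k$ in \eqref{eq:pair} has two adjoints
\[ \theta_{E} : C_{\bullet}(E,X) \to A^{\#} \ \text{ in } \cD(A^{e}), \qquad \theta_{A} : C_{\bullet}(A,X) \to E^{\#} \ \text{ in } \cD(E^{e}). \]

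\begin{lemma}
\label{lem:theta}
If $A$ is complete and $H^{\bullet}(A)$ is locally finite, then $\theta_{E}$ is a quasi-isomorphism.
If $H^{\bullet}(E)$ is locally finite, then $\theta_{A}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Replacing $X$ by $S \otimes S^{\#}$ gives $C_{\bullet}(E,X) \simeq S^{\#} \Lot_{E} S$, whose dual is $\RHom_{E}(S,S^{\#\#}) \simeq \hat{A}$.
The trace is given by evaluation, so the transpose $A \to C_{\bullet}(E,X)^{\#}$ of $\theta_{E}$ is $c$.
If $c$ is a quasi-isomorphism and $H^{\bullet}(A)$ is locally finite, the cohomology of $C_{\bullet}(E,X)$ is locally finite as well, and $\theta_{E}$ is a quasi-isomorphism.
In the same way, the transpose of $\theta_{A}$ is the first map in \eqref{eq:c}.
\end{proof}

For semi-free bimodules $P$ over $A$ and $Q$ over $E$, consider the natural map
\[ \varphi_{P,Q} : Q \otimes_{E^{e}} \Hom_{A^{e}}(P,X) \longrightarrow \Hom_{A^{e}}(P,Q \otimes_{E^{e}} X), \qquad q \otimes f \mapsto \big(p \mapsto q \otimes f(p)\big). \]
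We extend it to arbitrary bimodules by taking resolutions.
It is a quasi-isomorphism if $P$ or $Q$ is perfect.

For an $A$-bimodule $M$, put $M^{!} = \RHom_{A^{e}}(M,X)$.
The pairing \eqref{eq:pair} for the evaluation $M \otimes M^{!} \to X$ has an adjoint $\pi_{M} : C_{\bullet}(E,M^{!}) \to C_{\bullet}(A,M)^{\#}$.
It factors as
\begin{equation}
\label{eq:fact}
C_{\bullet}(E,M^{!}) \xrightarrow{\ \varphi_{M,E}\ } \RHom_{A^{e}}(M,C_{\bullet}(E,X)) \xrightarrow{\ \theta_{E}\ } \RHom_{A^{e}}(M,A^{\#}) \simeq C_{\bullet}(A,M)^{\#},
\end{equation}
since both maps are adjoint to the composite $M \otimes C_{\bullet}(E,M^{!}) \to C_{\bullet}(E,X) \to A^{\#}$.
By \eqref{eq:c} we have $A^{!} \simeq E$, and $\pi_{A} = \pi$.
Exchanging the roles of $A$ and $E$, the other adjoint of $\langle -,- \rangle$ factors as
\begin{equation}
\label{eq:fact2}
C_{\bullet}(A) \xrightarrow{\ c\ } C_{\bullet}(A,\hat{A}) \simeq C_{\bullet}(A,C^{\bullet}(E,X)) \longrightarrow C^{\bullet}(E,C_{\bullet}(A,X)) \xrightarrow{\ \theta_{A}\ } C_{\bullet}(E)^{\#}.
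\end{equation}
What remains is to decide whether the Hochschild homology of one algebra commutes with the Hochschild cohomology of the other, with coefficients in $X$.

\subsection{Transversality}

We say that $A$ and $E$ are \emph{transversal} if, for every finite set $\Phi \subseteq G$, there are morphisms $F \to A$ in $\cD(A^{e})$ and $F' \to E$ in $\cD(E^{e})$ such that $F$ and $F'$ are perfect, and the cones have amplitudes in sets $\Sigma$ and $\Sigma'$, respectively, satisfying
\[ (\Sigma - \Sigma') \cap \Phi = \emptyset. \]
The condition is symmetric in $A$ and $E$.
It holds if one of the two algebras is smooth, since one cone may then be taken to be zero.
It also holds if there are semi-free resolutions $A \otimes V \otimes A \to A$ and $E \otimes W \otimes E \to E$ such that $V \otimes W^{\#}$ is locally finite.
Indeed, only finitely many generators in $V$ then have degree in $\Phi + \supp W$.
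We take for $F$ a finitely generated semi-free submodule containing them, and $F' = 0$.

Assume that $A$ and $E$ are transversal, and fix $g \in G$.
As $X$ is proper, the set $\Phi = \supp X - \{ g, g+\mathbf{1} \}$ is finite.
Choose $F$ and $F'$ for this set, and let $P$ and $Q$ be the cones of $F \to A$ and $F' \to E$.
The cone of $\varphi$ is exact in each variable, and it is acyclic if one of the variables is perfect.
Hence
\[ \operatorname{cone}(\varphi_{A,E}) \simeq \operatorname{cone}(\varphi_{P,E}) \simeq \operatorname{cone}(\varphi_{P,Q}). \]
The source and the target of $\varphi_{P,Q}$ are both supported in $\supp X + \Sigma' - \Sigma$, and this set contains neither $g$ nor $g+\mathbf{1}$.
So $H^{g}(\operatorname{cone}(\varphi_{A,E})) = 0$.
Since $g$ was arbitrary, $\varphi_{A,E}$ is a quasi-isomorphism.
By symmetry, so is the unlabelled arrow in \eqref{eq:fact2}.
Together with \eqref{eq:rho}, \eqref{eq:fact}, Lemma \ref{lem:theta} and the previous section, this proves the duality theorem.

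\begin{theorem}
\label{thm:duality}
Let $A$ be a dg algebra, $S$ a proper dg module which is not acyclic, and $E = \RHom_{A}(S,S)$.
Assume that $A$ and $E$ are transversal.
\begin{itemize}
\item[(i)] If $A$ is complete and $H^{\bullet}(A)$ is locally finite, then $A$ and $E$ have dual calculi.
Thus $\operatorname{Calc}(E) \simeq \operatorname{Calc}(A)^{\#}$, and the Tamarkin-Tsygan calculus of $E$ is isomorphic to the dual of that of $A$.
\item[(ii)] If $H^{\bullet}(E)$ is locally finite then, whether or not $A$ is complete,
\[ C^{\bullet}(E) \simeq C^{\bullet}(A,\hat{A}) \qquad \text{and} \qquad C_{\bullet}(E)^{\#} \simeq C_{\bullet}(A,\hat{A}). \]
\end{itemize}
\end{theorem}

\subsection{Applications}

We recall that an augmented dg algebra is \emph{Adams connected} if $G' = \ZZ$ and its augmentation ideal is concentrated either in positive or in negative Adams degrees, and is finite dimensional in each of them.
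The completeness statements in the next proof are known (see \cite{BGO,Fu} and the references therein), but we include the short arguments.

\begin{corollary}
\label{cor:cases}
The hypotheses of Theorem \ref{thm:duality}, (i), hold in each of the following cases.
\begin{itemize}
\item[(i)] $A$ is Adams connected and $S = k$.
\item[(ii)] $A$ is complete, and either $E$ is smooth, or $A$ is smooth and $H^{\bullet}(A)$ is locally finite.
\item[(iii)] $A$ is coconnective, $H^{0}(A)$ is separable, $H^{\bullet}(S)$ is concentrated in degree zero and isomorphic to $H^{0}(A)$ as a module, and $H^{\bullet}(A)$ and $H^{\bullet}(E)$ are locally finite.
\item[(iv)] $A$ is connective, $H^{\bullet}(A)$ is locally finite, $S$ is a resolution of a semisimple $H^{0}(A)$-module with separable endomorphism algebra, and every simple $H^{0}(A)$-module occurs in $H^{0}(S)$.
\end{itemize}
If all the conditions in (iv) hold except the last one, then $A$ and $E$ do not have dual calculi.
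In particular, an augmented connective dg algebra $A$ with locally finite cohomology and $E(A)$ have dual calculi if and only if $H^{0}(A)$ is local.
\end{corollary}
\begin{proof}
(i) We may assume that the Adams degrees of $A$ are nonnegative, so that those of $E(A)$ are nonpositive.
Let $V$ and $W$ be the reduced bar constructions of $A$ and $E(A)$.
Both $V$ and $W^{\#}$ lie in nonnegative Adams degrees and are finite dimensional in each of them.
Hence $V \otimes W^{\#}$ is locally finite, and the algebras are transversal.
Let $A' \subseteq A$ be the part of Adams degree greater than $n$.
Then $A/A' \in \thick(k)$.
The bar resolutions show that $A'^{\vee}$ lies in Adams degrees less than $-n$, and $A'^{\vee\vee}$ in Adams degrees greater than $n$.
As $n$ is arbitrary, \eqref{eq:cone} shows that $A$ is complete.

(ii) Smoothness implies transversality.
If $E$ is smooth, then $A \simeq C^{\bullet}(E,X)$ is proper.

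(iv) The algebra $E$ is coconnective and $H^{0}(E)$ is separable, so $E^{e}$ is coconnective and $H^{0}(E^{e})$ is semisimple.
By Lemma \ref{lem:amp}, (iii), the bimodule $E$ has amplitude in $[0,\infty)$.
By Lemma \ref{lem:amp}, (ii), the bimodule $A$ has a semi-free resolution with finitely many generators in each nonpositive degree.
The generators of degree at least $-n$ lie in a finitely generated semi-free submodule $F$, and the quotient has amplitude in $(-\infty,-n)$.
Taking $F' = 0$ and $n$ large proves transversality.

Now let $A' = \tau_{<-n}A$.
The cone of $A' \to A$ is proper, and it lies in $\thick(S)$ because $S$ contains all the simple modules.
The module $A'$ has amplitude in $(-\infty,-n)$, so $\supp A'^{\vee} \subseteq (n,\infty)$.
By Lemma \ref{lem:amp}, (iii), we get $\supp A'^{\vee\vee} \subseteq (-\infty,-n)$.
Completeness follows from \eqref{eq:cone}.

(iii) The module $S$ has amplitude in $[0,\infty)$, so $E$ is connective.
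Transversality follows as in (iv), with $A$ and $E$ exchanged.
To prove completeness, let $M$ be a module with locally finite cohomology supported in $[n,\infty)$.
Choose a summand $Q$ of some $A[-n]^{r}$ and a morphism $Q \to M$ that is bijective on $H^{n}$.
The composite $Q \to A[-n]^{r} \to S[-n]^{r}$ is injective on $H^{n}$.
It extends to $M$, because the cone $M_{1}$ of $Q \to M$ has amplitude in $[n,\infty)$, and so $H^{1}\RHom_{A}(M_{1},S[-n]) = 0$.
The fibre of $M \to S[-n]^{r}$ has locally finite cohomology supported in $[n+1,\infty)$.
Starting from $M = A$ and iterating, we find for every $n$ a morphism $A' \to A$ with cone in $\thick(S)$ and $\supp A' \subseteq [n,\infty)$.
Then $\supp A'^{\vee} \subseteq (-\infty,-n]$ and $\supp A'^{\vee\vee} \subseteq [n,\infty)$, by Lemma \ref{lem:amp}.
We conclude by \eqref{eq:cone}.

Finally, suppose that a simple module is missing from $S$ in (iv).
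Let $K$ be the corresponding simple factor of $H^{0}(A)/\operatorname{rad}H^{0}(A)$, and let $e \in H^{0}(A)$ be an idempotent lifting its unit.
Choose $a \in eH^{0}(A)e$ whose image in $K$ is not a sum of commutators.
The class of $a$ in $HH_{0}(A)$ is nonzero, and it comes from $C_{\bullet}(A,Ae \otimes eA) \simeq eAe$ through the multiplication $Ae \otimes eA \to A$.
But $(Ae \otimes eA)^{!} \simeq eXe$ is acyclic, so the restriction of $\alpha$ to $(Ae \otimes eA) \otimes E$ is zero.
By the naturality of \eqref{eq:pair}, the class of $a$ is orthogonal to $HH_{\bullet}(E)$.
Hence $\pi$ is not surjective on homology.
\end{proof}

\begin{remark}
Item (i) recovers the duality of \cite{He} and lifts it to chains.
Items (iii) and (iv) do the same for the algebras of \cite{HLW}.
Item (iv) applies to every finite dimensional algebra over a perfect field, with $S$ the quotient by the radical.
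The proof of transversality given there also works for any augmented algebra in degree zero that has a resolution by finitely generated free bimodules.
Thus Theorem \ref{thm:duality}, (ii), applies for instance to all finitely generated commutative augmented algebras, complete or not.
\end{remark}

\section{The limits of the duality}
\label{sec:lim}

\subsection{Proper algebras}

Assume that $A$ is proper.
If $A$ is complete and $E$ is smooth, both arrows in \eqref{eq:fact} are quasi-isomorphisms, so $\pi_{M}$ is a quasi-isomorphism for every bimodule $M$.
We shall prove a converse, by an argument modelled on M. Abouzaid's generation criterion \cite{Ab}.

Suppose that $\pi_{M}$ is surjective on cohomology for $M = A^{\#}$.
Then the identity of $A^{\#}$, seen as a class in $\RHom_{A^{e}}(A^{\#},A^{\#})$, is the image of a class in $Q \otimes_{E^{e}} M^{!}$, where $Q$ is a semi-free resolution of $E$.
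This class comes from a finitely generated semi-free submodule $F' \subseteq Q$.
By \eqref{eq:fact}, the identity of $A^{\#}$ factors in $\cD(A^{e})$ through $F' \otimes_{E^{e}} X$, which lies in $\thick(X)$.
Since $X^{\#} \simeq X$ and $A^{\#\#} \simeq A$, we conclude that
\begin{equation}
\label{eq:thick}
A \in \thick(X) \subseteq \cD(A^{e}).
\end{equation}

As a left module $X$ lies in $\thick(S)$, so \eqref{eq:thick} implies that $A$ is complete.
It also implies that $E \simeq A^{!}$ lies in $\thick(X^{!}) \subseteq \cD(E^{e})$.
Put $D = S^{\#} \Lot_{A} S$, so that $D^{\#} \simeq E$.
Then $X^{!} \simeq (X^{\#} \Lot_{A^{e}} X)^{\#} \simeq (D \otimes D)^{\#}$, and the morphism $E^{e} \to X^{!}$ given by the action on $X$ becomes the canonical map $D^{\#} \otimes D^{\#} \to (D \otimes D)^{\#}$.
This is a quasi-isomorphism if $H^{\bullet}(E) \otimes H^{\bullet}(E)$ is locally finite, and in that case $E$ is smooth.

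Call $A$ \emph{Calabi-Yau} if $A^{\#} \simeq A[g]$ in $\cD(A^{e})$ for some $g \in G$.
Then $\pi_{A^{\#}}$ is a shift of $\pi$, by naturality.
Combining these observations with Theorem \ref{thm:duality} gives the following.

\begin{theorem}
\label{thm:proper}
Let $A$ be proper, and assume that $H^{\bullet}(E) \otimes H^{\bullet}(E)$ is locally finite.
The following are equivalent:
\begin{itemize}
\item[(a)] $A$ is complete and $E$ is smooth;
\item[(b)] the diagonal bimodule $A$ lies in $\thick(S \otimes S^{\#})$;
\item[(c)] $\pi_{M} : C_{\bullet}(E,M^{!}) \to C_{\bullet}(A,M)^{\#}$ is a quasi-isomorphism for every $A$-bimodule $M$.
\end{itemize}
If $A$ is Calabi-Yau, they are also equivalent to each of the following:
\begin{itemize}
\item[(d)] $A$ is complete, and $A$ and $E$ are transversal;
\item[(e)] $A$ and $E$ have dual calculi;
\item[(f)] $HH_{\bullet}(E) \to HH_{\bullet}(A)^{\#}$ is surjective.
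\end{itemize}
\end{theorem}

\subsection{A Koszul dual pair whose calculi are not dual}

Let $G = \ZZ$ and $R = k[s,t]/(st)$, where $\deg s = \deg t = 2$ and the differential is zero.
The element $z = s+t$ is not a zero divisor.
Let $P$ be the cone of $z : R[-2] \to R$, so that $P \simeq R/zR \simeq k[t]/(t^{2})$.
Let $L = \bigoplus_{p \geq 0} Re_{p}$ be the semi-free resolution of $R/sR = k[t]$ given by $\deg e_{p} = p$, $de_{0} = 0$, and
\[ de_{2m+1} = se_{2m}, \qquad de_{2m+2} = te_{2m+1} \qquad (m \geq 0). \]
We set $A = \End_{R}(P)^{\op}$, and let $S$ be a resolution of $h(L)$, where $h = \Hom_{R}(P,-)$.
The idea is that $L$ sees only one of the two lines of $\operatorname{Spec} R$, whereas both contribute to $HH_{\bullet}(A)$.

The cohomology of $A$ consists of two copies of $R/zR$, so it has dimension four.
Since $z$ acts on $k[t]$ as $t$, the cohomology of $S$ has dimension one, and after a shift it lies in degree zero.
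The unit $k \to X$ is then a quasi-isomorphism.
Replacing $A$ by a cofibrant model, we may lift $A \to X$ up to homotopy to a morphism $A \to k$.
Hence we may assume that $A$ is augmented and that $S = k$.

The $R$-module $k$ is the cone of $t$ acting on $k[t]$, and $P$ is an extension of two shifts of $k$.
Thus $P \in \thick(L)$, and therefore $A = h(P) \in \thick(S)$.
So $A$ is complete.

We next compute $E$.
The complex $\End_{R}(L) \simeq \Hom_{R}(L,k[t])$ has one copy of $k[t]$ for each $e_{p}$, and its differentials are alternately $0$ and $t$.
Let $y$ be the endomorphism $e_{p} \mapsto e_{p-2}$ of $L$.
We find that the cohomology algebra of $\End_{R}(L)$ is
\[ H = k[t,y]/(ty), \qquad \deg t = 2, \quad \deg y = -2. \]
The functor $h : \cD(R) \to \cD(A)$ has a fully faithful left adjoint, whose image consists of the modules with $z$-torsion cohomology.
The cone of the counit at $L$ is $L[z^{-1}]$.
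The fibre of $\End_{R}(L) \to \RHom_{A}(h(L),h(L))$ is therefore $\RHom_{R}(L[z^{-1}],L)$, which is the homotopy limit of the tower given by multiplication by $z$ on $\End_{R}(L)$.
In degree $n$ the cohomology of this tower is $H^{n} \leftarrow H^{n-2} \leftarrow H^{n-4} \leftarrow \cdots$.
Its maps are eventually zero, since $z$ annihilates the part of $H$ of negative degree.
The homotopy limit is thus acyclic, and $H^{\bullet}(E) \simeq H$ is locally finite.

We turn to $HH_{\bullet}(A)$.
By Keller's localization theorem \cite{Ke98}, the exact sequence of derived categories $\cD(A) \to \cD(R) \to \cD(R[z^{-1}])$ gives a distinguished triangle
\[ C_{\bullet}(A) \longrightarrow C_{\bullet}(R) \longrightarrow C_{\bullet}(R[z^{-1}]) \longrightarrow, \]
where we have used that an algebra and its opposite have the same Hochschild complex.
The normalized Hochschild complex of $R$ is locally finite and concentrated in nonnegative degrees.
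Moreover $R[z^{-1}] = k[s^{\pm 1}] \times k[t^{\pm 1}]$.
The Hochschild homology of $k[t^{\pm 1}]$ is $k[t^{\pm 1}] \oplus k[t^{\pm 1}]\,dt$ with $\deg dt = 1$, so it has dimension one in every degree.
Hence $HH_{\bullet}(A)$ is locally finite, and it has dimension two in every negative degree.

Finally we bound $HH_{\bullet}(E)$.
The filtration of the Hochschild complex by length is exhaustive and bounded below, so it gives a convergent spectral sequence from $HH_{\bullet}(H)$ to $HH_{\bullet}(E)$.
By Tate's resolution \cite{Tate} of $H$ over $H^{e}$, the homology $HH_{\bullet}(H)$ is computed by the complex
\[ H \otimes \Lambda(dt,dy) \otimes \Gamma(\omega), \qquad \partial \omega^{(m)} = (y\,dt + t\,dy)\,\omega^{(m-1)}, \]
where $\partial$ is linear over the first two factors.
Here $dt$ and $dy$ are exterior variables of homological degree one, and $\omega$ is a divided power variable of homological degree two.
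Give $t$ and $dt$ weight $(1,0)$, $y$ and $dy$ weight $(0,1)$, and $\omega$ weight $(1,1)$.
An element of weight $(a,b)$ and homological degree $j$ has total degree $2a-2b-j$.
There are three cases.
\begin{itemize}
\item If $a > b \geq 1$, the component of weight $(a,b)$ has the basis
\[ t^{a-b}\omega^{(b)}, \quad t^{a-b-1}dt\,\omega^{(b)}, \quad t^{a-b+1}dy\,\omega^{(b-1)}, \quad t^{a-b}dt\,dy\,\omega^{(b-1)}. \]
The differential sends the first two elements to the last two, up to sign, so the component is acyclic.
By symmetry, the same is true if $b > a \geq 1$.
\item If $a = b \geq 1$, the component is finite dimensional and lies in total degrees $-2a$ and $-2a+1$.
\item If $ab = 0$, the differential vanishes.
Apart from $1$, these components have the basis elements $t^{a}$, $t^{a-1}dt$, $y^{b}$ and $y^{b-1}dy$, of total degrees $2a$, $2a-1$, $-2b$ and $-2b-1$.
\end{itemize}
Hence $HH_{\bullet}(H)$ is locally finite and has dimension one in every positive degree.
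The outcome of these computations is our last result.

\begin{theorem}
\label{thm:counter}
Over any field there is an augmented dg algebra $A$ with the following properties.
\begin{itemize}
\item[(i)] $H^{\bullet}(A)$ has dimension four, and the canonical morphism $A \to E(E(A))$ is a quasi-isomorphism.
\item[(ii)] $H^{\bullet}(E(A))$, $HH_{\bullet}(A)$ and $HH_{\bullet}(E(A))$ are locally finite.
\item[(iii)] In every positive degree, $HH_{\bullet}(A)^{\#}$ has dimension two and $HH_{\bullet}(E(A))$ has dimension at most one.
\end{itemize}
In particular, no isomorphism makes the Tamarkin-Tsygan calculi of $A$ and $E(A)$ dual, and transversality cannot be omitted from Theorem \ref{thm:duality}, (i).
\end{theorem}

\begin{remark}
\label{rem:cubic}
If $S$ is allowed to be a sum of two one-dimensional modules, duality may fail with both algebras proper.
Let $k$ be algebraically closed, $C$ a smooth or nodal irreducible plane cubic, and $p \neq q$ smooth points of $C$.
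Each of $\mathcal{P} = \mathcal{O} \oplus \mathcal{O}_{p}$ and $\mathcal{L} = \mathcal{O}(p-q)[1] \oplus \mathcal{O}_{q}$ generates the perfect complexes on $C$.
Take $A = \RHom(\mathcal{P},\mathcal{P})^{\op}$, whose $A_{\infty}$-structures are studied in \cite{LP}, and $S = \RHom(\mathcal{P},\mathcal{L})$.
Then $H^{\bullet}(S) = k^{2}$, the algebra $A$ is complete, and $E \simeq \RHom(\mathcal{L},\mathcal{L})$.
By Serre duality, the six-dimensional algebras $H^{\bullet}(A)$ and $H^{\bullet}(E)$ do not depend on $C$.
The algebra $A$ is Calabi-Yau, since the dualizing sheaf of $C$ is trivial, and $E$ is smooth exactly when $C$ is.
By Theorem \ref{thm:proper}, the calculi are dual for the smooth cubic and are not dual for the nodal one.
For $S = k$, we do not know whether duality can fail for a complete algebra when $H^{\bullet}(A)$ and $H^{\bullet}(E)$ are locally finite and bounded in opposite directions.
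\end{remark}

\end{document}
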